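# Sharp Power Bounds for Difference-in-Differences and Comparative Interrupted Time Series Designs with Variation in Treatment Timing and Unknown Autocorrelation

Claude

*Autonomous unpublished manuscript*

## Abstract

This article determines the smallest impact that any test can be guaranteed to detect in a staggered difference-in-differences (DID) or comparative interrupted time series (CITS) design when the error autocorrelation is unknown. The available closed-form power formulas for these designs require AR(1) errors with a known parameter, a separate comparison group for each start date, and least squares estimation. We remove all three restrictions. The optimal guaranteed variance is the value of a small convex program. With normal errors, a $t$-test that is valid under any serial correlation attains the corresponding power using about three extra clusters. Our main result expresses this variance, over all stationary errors, as the largest eigenvalue of an explicit matrix, with an error that vanishes faster than the share of post-periods. The cost of a finite pre-period is governed by a sharp constant: $\pi^2/4$ for DID designs and $7.027\ldots$, given by an elliptic integral, for CITS designs.

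JEL: C12, C13, C23, C90

Keywords: Difference-in-differences designs, interrupted time series designs, statistical power, minimax estimation, variation in treatment timing

## 1. Introduction

Panel evaluations often involve clusters, such as schools or states, that begin treatment at different dates and have serially correlated outcomes. Sample sizes must typically be chosen before that correlation can be estimated. Schochet (2021, Theorem 1) gives the variance of a pooled DID estimator for this setting, along with a companion formula for CITS estimators. These formulas apply when the errors follow a specified AR(1) model, each timing group has its own comparison clusters, and pre-periods are weighted by ordinary least squares (OLS). They do not indicate what power can be promised if the error model is wrong, or whether another estimator would need fewer clusters.

This article answers both questions. We first show that a design with a shared comparison group reduces exactly to one with separate comparison groups, which extends Schochet's theorem to any covariance matrix and any pre-period weights (Theorem 1). We then find the best power that can be guaranteed over a set of covariance matrices, among all tests (Theorem 2).

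Our main contribution is a closed-form evaluation of this bound over all stationary errors (Theorems 3 and 4). It holds uniformly over the number of timing groups, their sizes, and the target parameter. To preview it, consider one timing group with $A$ post-periods and $B$ pre-periods, where $A$ and $B/A$ are large. The best guaranteed variance for the average effect is then approximately

$$\Big(\frac1{M_T}+\frac1{M_C}\Big)s^2\,\frac{4}{\pi^2}\Big(1+\frac{2A}{B}\Big),$$

where $M_T$ and $M_C$ are cluster counts and $s^2$ is the error variance of a cluster-period mean. As $B/A$ grows, the worst-case variance of the usual DID estimator becomes about 3.9 times as large. For CITS designs, the coefficient 2 becomes 5.70.

Section 2 reviews earlier work, and Sections 3 and 4 set out the framework and model. Sections 5 and 6 treat the DID and CITS designs. Section 7 gives numerical illustrations and Section 8 concludes. Appendix A contains the proofs.

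## 2. Related Literature

Frison and Pocock (1992), McKenzie (2012), and Burlig et al. (2020) develop panel power formulas that take the serial correlation as an input. Schochet (2021) adds staggered timing. A second literature studies efficient staggered DID estimators under uncorrelated errors (Borusyak et al., 2024), random walk errors (Harmon, 2024), or a working covariance (Kennedy-Shaffer, 2024). Chen et al. (2025) derive the semiparametric efficiency bound, and Chaudhuri (2026) fits a working covariance to minimize the variance of the target estimator. These bounds depend on the true covariance, so they do not give a guarantee at the design stage. The efficient estimator in our Theorem 1 is the known generalized least squares (GLS) estimator. What we add there is the reduction of its variance to a sum over timing groups, which uses the nested structure familiar from monotone missing data (Anderson, 1957).

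The closest results to our main theorem come from outside program evaluation. Grenander (1957) showed that the worst-case error in predicting a linear functional of a stationary process is a largest eigenvalue, when the mean is known and the entire past is observed. Moklyachuk (2024) surveys the version for sequences. This gives our leading term for one timing group. Lachance et al. (1979) solved Halász's problem on polynomials with a prescribed zero. In our terms, this is the DID problem with one timing group and one post-period, and it is the origin of the constant $\pi^2/4$. Bergman and Rubin (2023) study zeros of higher order. The variational problem behind our CITS constant also arises in quantum control, where Van Damme et al. (2017) solve it. To our knowledge, the uniform finite-pre-period expansion in Theorems 3 and 4 is new, even for one timing group.

## 3. Statistical Power Framework

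Let $\mathcal C$ be the set of error covariance matrices that the planner considers possible. Fix a significance level $\alpha$ and a power level $\lambda$, with $0<\alpha<1/2<\lambda<1$. We say an impact size $\Delta$ is *detectable* if some test of zero impact has level $\alpha$ and rejects with probability at least $\lambda$ whenever the impact is at least $\Delta$ in absolute value. Both requirements must hold for every covariance in $\mathcal C$ and all values of the other parameters.

The optimal minimum detectable effect size, $MDE^*$, is the infimum of the detectable $\Delta$ divided by the outcome standard deviation, $\sigma$. With $N$ individuals per cluster and period, cluster-level error variance $\sigma_\theta^2$, and individual-level error variance $\sigma_\varepsilon^2$, we have $\sigma^2=\sigma_\theta^2+\sigma_\varepsilon^2$ and $s^2=\sigma_\theta^2+\sigma_\varepsilon^2/N$.

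## 4. Definitions, Assumptions, and Target Impact Parameters

There are $M$ clusters, $P$ periods, and $K$ timing groups with start periods $S_1<\dots<S_K\le P$. Group $k$ has $M_{Tk}$ clusters, $B_k=S_k-1$ pre-periods, and $A_k=P-B_k$ post-periods. We write $A=A_1$ for the longest post-period. Let $y_j\in\mathbb R^P$ contain the period means for cluster $j$.

**Assumption 1. Mean structure.** For a cluster in timing group $k$,

$$y_j=Xb_j+\delta+\beta_k+e_j, \tag{1}$$

and the same equation without $\beta_k$ holds for comparison clusters. The coefficients $b_j$, time effects $\delta$, and treatment effects $\beta_{kt}$ are unrestricted, except that $\beta_{kt}=0$ for $t<S_k$. The matrix $X$ has $d$ columns: a constant for the DID design ($d=1$), and a constant and the measurement time for the CITS design ($d=2$). We require $B_1\ge d$.

**Assumption 2. Errors.** The $e_j$ are independent, with mean zero and a common covariance matrix $\Sigma$.

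We consider two comparison designs. In the *matched* design, group $k$ has its own $M_{Ck}$ comparison clusters, and $\delta$ may vary with $k$. For $d=1$, this is Schochet's model (7) with the AR(1) assumption removed. As in that model, trends are parallel in every period, including the pre-periods. In the *shared* design, there is one $\delta$ and one pool of $M_C$ comparison clusters.

The target is any weighted sum of effects with fixed weights that are not all zero:

$$ATT=\sum_{k=1}^K\sum_{t\ge S_k}w_{kt}\beta_{kt}.$$

This covers calendar-time and exposure-time effects, as well as the pooled effect, for which $w_{kt}=1/\sum_iA_i$. As a running example, we use the school turnaround study described by Schochet. It has $P=8$, start periods 6, 7, and 8, group sizes 19, 20, and 12, and 28 comparison schools.

## 5. Difference-in-Differences (DID) Estimator

The results in Sections 5.1 and 5.2 allow any measurement times and hold for both $d=1$ and $d=2$.

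### 5.1. Known Covariance: Variance Formulas

In the matched design, let $Z_k\in\mathbb R^P$ be the mean of $y_j$ in group $k$ minus the mean in its comparison group, and set

$$v_k=\frac1{M_{Tk}}+\frac1{M_{Ck}},\qquad c_{kt}=w_{kt}\quad(t\ge S_k).$$

In the shared design, let $Z_k$ instead contrast group $k$ with the $R_k=M_C+\sum_{i>k}M_{Ti}$ clusters that start later or never, and set

$$v_k=\frac1{M_{Tk}}+\frac1{R_k},\qquad c_{kt}=w_{kt}+\frac{M_{Tk}}{M_{Tk}+R_k}\sum_{i<k}w_{it}\quad(t\ge S_k). \tag{2}$$

We call weights $a=(a_1,\dots,a_K)$, with $a_k\in\mathbb R^P$, *admissible* if $a_{kt}=c_{kt}$ for $t\ge S_k$ and $X'a_k=0$. Only the pre-period weights are free. The associated estimator is $\hat\beta(a)=\sum_ka_k'Z_k$.

**Theorem 1.** In either design, $\hat\beta(a)$ is unbiased for $ATT$ for every admissible $a$, with variance

$$V(a,\Sigma)=\sum_{k=1}^Kv_k\,a_k'\Sigma a_k. \tag{3}$$

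Let $V(\Sigma)=\min_aV(a,\Sigma)$. If the errors are normal, then even when $\Sigma$ is known, no estimator has maximum mean squared error below $V(\Sigma)$.

Schochet's Theorem 1 is the case of (3) with the matched design, the pooled effect, equal pre-period weights, and AR(1) errors plus white noise. Each term of (3) is minimized separately by the best linear unbiased predictor of Goldberger (1962). Because the pooled weights $c_{kt}$ in (2) do not vary with $t$, we also obtain the following result.

**Corollary to Theorem 1.** Schochet's pooled variance formula holds exactly for the shared design, using $\hat\beta(a)$ with equal pre-period weights, if $1/M_{Tk}+1/M_{Ck}$ is replaced by

$$\Big(\frac1{M_{Tk}}+\frac1{R_k}\Big)\Big(1+\frac{(k-1)M_{Tk}}{M_{Tk}+R_k}\Big)^2. \tag{4}$$

### 5.2. Unknown Covariance: Power Calculations

Let $\mathcal C$ be compact and convex, and suppose it contains a positive definite matrix. Define

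$$V^*=\min_a\max_{\Sigma\in\mathcal C}V(a,\Sigma),$$

and let $a^*$ be a minimizer. These weights do not depend on the outcome data.

For inference, let $\hat\Sigma$ be the sample covariance of the $y_j$, pooled within the treatment and comparison groups. Its degrees of freedom are $df=M-2K$ in the matched design and $df=M-K-1$ in the shared design, which we assume are positive. Let $z_\alpha$ and $t_\alpha$ be the two-tailed normal and $t(df)$ critical values, let $z_\lambda=\Phi^{-1}(\lambda)$, and let $\zeta>0$ solve $\Phi(\zeta-z_\alpha)+\Phi(-\zeta-z_\alpha)=\lambda$.

**Theorem 2.** We have $V^*=\max_{\Sigma\in\mathcal C}V(\Sigma)$. If the errors are normal, then:

(a) The estimator $\hat\beta(a^*)$ is minimax among all estimators, with maximum mean squared error $V^*$.

(b) $\zeta\sqrt{V^*}\le\sigma\,MDE^*\le(z_\alpha+z_\lambda)\sqrt{V^*}$.

(c) The test that rejects when $|\hat\beta(a^*)|>t_\alpha V(a^*,\hat\Sigma)^{1/2}$ has level $\alpha$ for every $\Sigma$, whether or not it lies in $\mathcal C$. For $\Sigma\in\mathcal C$, its power is at least $\lambda$ whenever

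$$|ATT|\ge\Big(t_\alpha+z_\lambda\sqrt{1+t_\alpha^2/df}\Big)\sqrt{V^*}. \tag{5}$$

For $\alpha=0.05$ and $\lambda=0.8$, both multipliers in (b) round to 2.8016. The squared multiplier in (5) is $2.8016^2[1+2.85/df+O(df^{-2})]$ after rounding. Since $V^*$ is proportional to $1/M$ for fixed group shares, the test in (c) needs about three clusters more than the lower bound in large samples. This excess does not grow with $P$.

### 5.3. Stationary Errors: Closed-Form Variance

From here on, periods are evenly spaced, and $\mathcal C$ contains the covariance matrices of *all* stationary sequences with variance $s^2$. This class includes Schochet's cross-sectional, longitudinal, and constant-correlation models. By the spectral representation, it is the convex hull of the matrices with entries $s^2\cos\omega(t-u)$. Therefore

$$V^*=s^2\min_a\max_{\omega\in[0,\pi]}\sum_{k=1}^Kv_k\Big|\sum_{t=1}^Pa_{kt}e^{i\omega t}\Big|^2. \tag{6}$$

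This convex program gives the exact bound for any panel.

To evaluate it, let $T_k$ be the $A_k\times A$ matrix whose $(i,j)$ entry is $c_{k,P-i+j}$ for $j\le i$ and zero otherwise. Let $J$ denote a square matrix of ones, and define

$$\Lambda(\kappa)=\text{largest eigenvalue of }\ \sum_{k=1}^Kv_k\,T_k'\Big(I+\frac{\kappa}{B_k}J\Big)T_k. \tag{7}$$

Our main result is as follows.

**Theorem 3.** For the DID design, $V^*\ge s^2\Lambda(0)$ in every panel. Let $\epsilon=A/P$ and $\kappa_1=\pi^2/4$. There are absolute constants $C$ and $\epsilon_0>0$ such that, whenever $\epsilon\le\epsilon_0$,

$$\left|\frac{V^*}{s^2\Lambda(\kappa_1)}-1\right|\le C\,\epsilon^{4/3}\log(1/\epsilon). \tag{8}$$

The constants do not depend on the comparison design, $K$, the start dates, the group sizes, or the target weights.

The identity matrix in (7) represents post-period shocks that no amount of pre-period data can predict. The term $\kappa J/B_k$ is the cost of removing the cluster effects using a finite pre-period. For uncorrelated errors, the analogous cost has coefficient 1 rather than $\pi^2/4$. The remainder in (8) is of smaller order than $\epsilon$, so the coefficient is sharp.

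Two cases are more explicit. The second holds for panels of any length.

**Corollary to Theorem 3.**

(a) For the pooled effect with $K=1$, let $x=\pi/(4A+2)$. Then

$$V^*=\frac{v_1s^2}{4A^2\sin^2x}\left[1+\frac{\kappa_1\cot^2x}{(2A+1)B_1}+O\big(\epsilon^{4/3}\log(1/\epsilon)\big)\right]. \tag{9}$$

(b) Let $H(n)=\sec^{2n+2}\big(\pi/(2n+2)\big)$. Suppose the target puts weight $w_k$ on the effect for group $k$ after $l$ periods of exposure, with $w_k=0$ if $A_k<l$. In the matched design, and in the shared design if $l=1$,

$$H\Big(\Big\lceil\frac{B_K+l-1}{l}\Big\rceil\Big)\sum_kv_kw_k^2\ \le\ \frac{V^*}{s^2}\ \le\ \sum_kv_kw_k^2\,H\Big(\Big\lfloor\frac{B_k+l-1}{l}\Big\rfloor\Big). \tag{10}$$

The bounds coincide if $K=1$ and $l$ divides $B_1-1$.

Stationarity cannot be dropped from Theorem 3. Suppose only the variances are fixed, and consider the pooled effect with $K=1$. An error that is constant over time apart from a sign change at $S_1$ gives every admissible estimator variance $4v_1s^2$, regardless of $B_1$.

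A planner may also know that a share $\eta$ of $s^2$ is white noise, as in cross-sectional designs. Theorem 2 applies directly to this smaller class. Its value lies between $1-\eta$ and 1 times the value in (6).

## 6. Comparative Interrupted Time Series (CITS) Estimator

With $d=2$, each cluster has its own linear trend, so the weights must remove a slope as well as a level. Let $\mathsf K(m)$ and $\mathsf E(m)$ be the complete elliptic integrals with parameter $m$. Let $m_*=0.82611\ldots$ solve $\mathsf K(m)=2\mathsf E(m)$, which is the parameter of Euler's figure-eight elastica.

**Theorem 4.** For the CITS design, Theorem 3 and formula (9) hold with $\kappa_1$ replaced by

$$\kappa_2=2(2m_*-1)\,\mathsf K(m_*)^2=7.027\ldots \tag{11}$$

Thus, the two designs have the same limiting variance, $s^2\Lambda(0)$, and differ in how quickly they approach it. Because $\kappa$ enters (7) only through $\kappa/B_k$, a CITS design needs, to first order, $\kappa_2/\kappa_1=2.85$ times as many pre-periods as a DID design to give the same guarantee.

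## 7. An Illustrative Power Analysis

Our first finding is that *with a long pre-period, dropping the AR(1) assumption costs little if the weights are chosen well.* Table 1 compares the limit of (9) with the variance of the GLS estimator that knows the errors are AR(1). In the same limit, that variance is $v_1s^2(1-\rho^2)A^{-2}\sum_{i=1}^A(1+\rho+\dots+\rho^{i-1})^2$. At the listed values of $\rho$, protection against every stationary process adds at most about 6 percent.

**Table 1. Variance of the pooled effect, in units of $v_1s^2$, for $K=1$ and $B_1\to\infty$**

| Post-periods ($A$) | 1 | 2 | 3 | 5 | $\infty$ |
|---|---|---|---|---|---|
| Minimax over all stationary errors | 1.000 | 0.655 | 0.561 | 0.494 | 0.405 |
| GLS with known AR(1) errors | 1.000 | 0.622 | 0.530 | 0.465 | 0.381 |
| Value of $\rho$ | 0 | 0.40 | 0.55 | 0.70 | $e^{-1.89/A}$ |

With equal pre-period weights, the corresponding worst-case entry is at least $\max_u|1-(e^{iu}-1)/(iu)|^2\approx1.587$ for every $A$. This can be seen by taking $\omega=u/B_1$ in (6).

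Our second finding is that *reweighting also matters in short panels.* Take $K=1$, five pre-periods, and three post-periods. The usual DID estimator has variance $0.79v_1s^2$ under AR(1) errors with $\rho=0.4$, but its worst case is $2.12v_1s^2$. The weights $(-0.3,-0.7,0,0,-2,1,1,1)/3$, which we have not fully optimized, have a worst case of $1.30v_1s^2$. Formula (7) gives $1.33v_1s^2$, so it is an approximation at this panel length.

Now suppose $N=100$, $\sigma_\theta^2/\sigma^2=0.05$, a 50-50 split, and a target effect size of 0.20. Using normal critical values, the three variances 0.79, 2.12, and 1.30 correspond to 37, 99, and 61 clusters. For a single post-period, Table 2 shows that the closed form is within 2 percent of the exact bound by five pre-periods.

**Table 2. Minimax DID variance, in units of $v_1s^2$, for $K=1$ and $A=1$**

| Pre-periods ($B_1$) | 1 | 2 | 3 | 5 | 7 | 10 |
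|---|---|---|---|---|---|---|
| Exact, from (10) | 4.000 | 2.370 | 1.884 | 1.516 | 1.364 | 1.252 |
| Closed form, from (7) | 3.467 | 2.234 | 1.822 | 1.493 | 1.352 | 1.247 |

Finally, *sharing the comparison group can noticeably reduce variance.* In the running example with uncorrelated errors, (4) gives a pooled variance of $0.0288s^2$. Splitting the comparison schools proportionally across the timing groups gives $0.0377s^2$, which is 31 percent larger. For the equally weighted first-period effect in the shared design, (10) places the stationary minimax variance between $0.0399s^2$ and $0.0417s^2$.

## 8. Conclusions

This article derived power bounds for staggered DID and CITS designs that do not require a parametric model of serial correlation. The bounds cannot be improved by any test, and a simple $t$-test nearly attains them. Under stationarity, they are given by an explicit eigenvalue, with sharp constants for the cost of a finite pre-period.

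Some limits remain. We have not obtained an exact closed form for pooled effects in panels of every length, and the constants in (8) are not explicit. When pre-periods are short, planners should solve (6). The statements about optimality and finite-sample tests assume normal errors, although the variance formulas do not. All results assume a common covariance matrix across clusters.

## Appendix A: Proofs

### A.1. Proof of Theorem 1

Write $Z_k=\sum_jq_{kj}y_j$. Then $\sum_jq_{kj}^2=v_k$, and the vectors $q_k$ are orthogonal. In the matched design, their supports are disjoint. In the shared design, for $k<i$, the vector $q_k$ is constant on the support of $q_i$, and $q_i$ sums to zero. This proves (3).

Unbiasedness is immediate in the matched design. In the shared design, put $\bar\beta_k=R_k^{-1}\sum_{i>k}M_{Ti}\beta_i$ and $\mu_k=\beta_k-\bar\beta_k$. Then $\mu_k$ vanishes before $S_k$, and $EZ_k-\mu_k$ lies in the column space of $X$. Also, $\bar\beta_K=0$ and $\bar\beta_{k-1}-\bar\beta_k=M_{Tk}\mu_k/(M_{Tk}+R_k)$. Hence

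$$\beta_i=\mu_i+\sum_{k>i}\frac{M_{Tk}}{M_{Tk}+R_k}\,\mu_k.$$

Substituting into the target gives $ATT=\sum_k\sum_{t\ge S_k}c_{kt}\mu_{kt}=E\hat\beta(a)$.

For the lower bound, we use a hardest one-dimensional subproblem, as in Donoho (1994). Let $a$ minimize $V(\cdot,\Sigma)$, and assume that $V=V(\Sigma)>0$. The first-order conditions give $\Sigma a_k=X\gamma_k+m_k$ for some $\gamma_k$, where $m_k$ vanishes before $S_k$. Consider the means

$$Ey_j=\frac{\tau}{V}\sum_kq_{kj}\Sigma a_k=\frac\tau V\,Cov\big(y_j,\hat\beta(a)\big),\qquad\tau\in\mathbb R. \tag{A.1}$$

These means satisfy (1). The terms $X\gamma_k$ are absorbed by $b_j$. Moreover, group $i$ has the same $q_{kj}$ as its comparison clusters for every $k<i$, so their difference involves only the $m_k$ with $k\ge i$, which vanish before $S_i$.

Under (A.1), $E\hat\beta(a)=\tau$, so $ATT=\tau$. The residuals $y_j-V^{-1}Cov(y_j,\hat\beta(a))\hat\beta(a)$ are independent of $\hat\beta(a)$, and their distribution does not depend on $\tau$. Thus, $\hat\beta(a)\sim N(\tau,V)$ is sufficient in this submodel, and the minimax risk there is $V$. ∎

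### A.2. Proof of Theorem 2

The function $V(a,\Sigma)$ is continuous, convex in $a$, and linear in $\Sigma$, and $\mathcal C$ is compact and convex. Sion's (1958) theorem therefore allows the infimum and supremum to be exchanged. The minimum over $a$ is attained because $\mathcal C$ contains a positive definite matrix. The maximum of $V(\Sigma)$ is attained, at $\Sigma^*$ say, by upper semicontinuity. Part (a) follows from Theorem 1 applied at $\Sigma^*$.

For (b), consider (A.1) at $\Sigma^*$. By the Neyman-Pearson lemma, the two-tailed $z$-test maximizes the average power at $\tau=\pm\Delta$. Power $\lambda$ thus requires $\Delta\ge\zeta\sqrt{V^*}$. For the upper bound, reject when $|\hat\beta(a^*)|>z_\alpha\sqrt{V^*}$, and use $V(a^*,\Sigma)\le V^*$.

For (c), let $V=V(a^*,\Sigma)$. The case $V=0$ is trivial. Since $X'a_k^*=0$, the ratio $V(a^*,\hat\Sigma)/V$ has the distribution of $Y=\sum_i\pi_iY_i$. Here, the $\pi_i\ge0$ sum to one, and the $Y_i$ are independent $\chi^2_{df}/df$ variables. This ratio is independent of $Z=(\hat\beta(a^*)-ATT)/\sqrt V\sim N(0,1)$. The $\chi^2_1$ distribution function is concave, so

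$$\Pr(Z^2\le t_\alpha^2Y)\ge\sum_i\pi_i\Pr(Z^2\le t_\alpha^2Y_i)=1-\alpha,$$

a bound that goes back to Hájek (1962).

For power, take $ATT>0$. The variable $W=t_\alpha\sqrt Y-Z$ is a convex function of a standard normal vector, with Lipschitz constant at most $\ell=(1+t_\alpha^2/df)^{1/2}$ and mean at most $t_\alpha$. The median of a convex function of a Gaussian vector is at most its mean (Kwapień, 1994). An $\ell$-Lipschitz function of a standard normal vector exceeds its median by more than $\ell r$ with probability at most $1-\Phi(r)$, for $r\ge0$ (Borell, 1975). Hence $\Pr(W<t_\alpha+\ell z_\lambda)\ge\lambda$. The test rejects whenever $W<ATT/\sqrt V$, which proves (c). ∎

### A.3. Two Lemmas on Polynomials

Below, $C$ and the constants in $O(\cdot)$ are absolute. Angle brackets denote the average over the unit circle. For $d\in\{1,2\}$, let $\mathcal P_{n,d}$ be the set of real polynomials $p$ of degree at most $n$ that satisfy $|p|\le1$ on the circle and vanish to order at least $d$ at $z=1$.

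**Lemma 1.**

(a) The maximum of $p(0)^2$ over $\mathcal P_{n,1}$ is $1/H(n)$.

(b) Every $p\in\mathcal P_{n,d}$ satisfies $1-p(0)^2\ge\kappa_d/n-C/n^2$.

(c) For all large $n$, some $p\in\mathcal P_{n,d}$ has coefficients $p_0=1-\kappa_d/(2n)+O(n^{-2})$ and $p_j=-\kappa_d/n+O(j/n^2)$ for $1\le j\le n$.

Part (a) is due to Lachance et al. (1979). Our proof uses the lattice factorization from filter design (Vaidyanathan, 1993).

*Proof. Step 1: Factorization.* Let $O_\phi$ be the rotation of the plane through the angle $\phi$, let $D=\mathrm{diag}(1,z)$, and put

$$(p,q)'=O_{\phi_n}DO_{\phi_{n-1}}\cdots DO_{\phi_0}(1,0)'. \tag{A.2}$$

Then $|p|^2+|q|^2=1$ on the circle.

Conversely, let $p$ be real, of degree at most $n$, with $|p|\le1$. The Fejér-Riesz theorem gives a real $q$ of degree at most $n$ with $|p|^2+|q|^2=1$. For $n\ge1$, this identity makes the coefficients of $z^0$ and $z^n$ in $(p,q)'$ orthogonal. Choose $\phi_n$ so that $O_{-\phi_n}$ sends them to the first and second axes, respectively. Then $D^{-1}O_{-\phi_n}(p,q)'$ is a polynomial of degree at most $n-1$, and induction gives (A.2). After changing the sign of $p$ if needed, we may take $|\phi_j|\le\pi/2$.

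With $\Theta_j=\phi_0+\dots+\phi_j$, formula (A.2) gives

$$p(0)=\prod_j\cos\phi_j,\qquad p(1)=\cos\Theta_n,\qquad p'(1)=-\sum_{j<n}\sin(\Theta_n-\Theta_j)\sin\Theta_j.$$

Thus, $p(1)=0$ means that $\cos\Theta_n=0$. The zero is double exactly when also $\sum_{j=0}^n\sin2\Theta_j=0$.

If $p(1)=0$, then $\sum|\phi_j|\ge\pi/2$. Since $\log\cos$ is concave and decreasing on $[0,\pi/2)$, the product $p(0)$ is maximized at $\phi_j=\pi/(2n+2)$. This proves (a), and hence (b) for $d=1$.

*Step 2: A variational inequality.* Put $\mu=4\mathsf K(m_*)^2$. We claim that every Lipschitz function $\xi$ on $[0,1]$ with $\xi(0)=-\pi/2$ and $\xi(1)=\pi/2$ satisfies

$$\int_0^1\big(\xi'^2+2\mu\cos\xi\big)\,du\ge4\kappa_2. \tag{A.3}$$

Truncating $\xi$ to $[-\pi,\pi]$ does not increase the left side, so assume that $r=\max|\xi|\le\pi$. The function $|\xi|$ has equal endpoint values and takes the values 0 and $r$. It therefore crosses almost every level in $(0,r)$ at least twice. Applying the arithmetic-geometric mean inequality to $\xi'^2$ and $2\mu(\cos\xi-\cos r)$ bounds the left side of (A.3) below by

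$$\Gamma(r)=2\mu\cos r+4\int_0^r\sqrt{2\mu(\cos x-\cos r)}\,dx.$$

Since $\int_0^r[2(\cos x-\cos r)]^{-1/2}dx=\mathsf K(\sin^2(r/2))$, we have

$$\Gamma'(r)=2\sqrt\mu\,\sin r\,\big[2\mathsf K(\sin^2(r/2))-\sqrt\mu\,\big].$$

As $\mathsf K$ is increasing, $\Gamma$ is minimized at the $r_*>\pi/2$ with $\sin^2(r_*/2)=m_*$.

Let $\xi_*$ solve the pendulum equation $\xi''=-\mu\sin\xi$ with amplitude $r_*$ and $\xi_*(0)=-\pi/2$. Its period is $4\mathsf K(m_*)/\sqrt\mu=2$, so $\xi_*(1)=\pi/2$. In Jacobi's notation, $\cos\xi_*(u)=2\,\mathrm{dn}^2(2\mathsf Ku+u_0)-1$, which gives

$$\int_0^1\cos\xi_*\,du=2\mathsf E(m_*)/\mathsf K(m_*)-1=0.$$

Conservation of energy gives $\xi_*'^2=2\mu(\cos\xi_*-\cos r_*)$. Hence equality holds in the lower bound above, and $\Gamma(r_*)=\int\xi_*'^2=2\mu(2m_*-1)=4\kappa_2$. This proves (A.3).

*Step 3: Part (b) for $d=2$.* Since $p(0)^2\le\exp(-\sum\phi_j^2)$, it suffices to show that $\sum\phi_j^2\ge\kappa_2/n-C/n^2$. We may assume that $\sum\phi_j^2\le\kappa_2/n$. Then $\sum|\phi_j|\le\sqrt{2\kappa_2}<3\pi/2$, so $\Theta_n=\pi/2$ after reversing all the angles if needed.

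Set $\Theta_{-1}=0$ and $u_j=(j+1)/(n+1)$, and let $\Theta(u)$ interpolate the points $(u_j,\Theta_j)$ linearly. Then $\int\Theta'^2=(n+1)\sum\phi_j^2$. The double-zero condition gives $|\int\sin2\Theta|\le2\sum|\phi_j|/(n+1)=O(1/n)$. Applying (A.3) to $\xi=2\Theta-\pi/2$ yields $(n+1)\sum\phi_j^2\ge\kappa_2-C/n$.

*Step 4: Part (c).* Let $\Theta(u)=\pi u/2$ if $d=1$, and $\Theta=(\xi_*+\pi/2)/2$ if $d=2$. In both cases, $\Theta$ is smooth, runs from 0 to $\pi/2$, and satisfies $\int\Theta'^2=\kappa_d$.

For $d=1$, take $\Theta_j=\Theta(u_j)$. For $d=2$, take $\Theta_j=\Theta(u_j)+\nu\chi(u_j)$, where $\chi(u)=u(1-u)\cos2\Theta(u)$. Because $\int\sin2\Theta=0$,

$$\frac1{n+1}\sum_j\sin2\Theta_j=2\nu\int\chi\cos2\Theta+O(\nu^2+1/n).$$

The integral is positive, so the sum vanishes for some $\nu=O(1/n)$. In both cases, (A.2) now defines a member of $\mathcal P_{n,d}$, with $\phi_j=\Theta'(u_j)/n+O(n^{-2})$. The formula for $p_0=\prod\cos\phi_j$ follows.

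To find $p_j$, expand (A.2) over paths between the two coordinates. Each step spent in the second coordinate contributes a factor $z$. Paths with a single visit of length $j$ contribute

$$-p_0\sum_{i=0}^{n-j}\tan\phi_i\tan\phi_{i+j}=-\kappa_d/n+O(j/n^2).$$

There are at most $(n+1)^rj^{r-1}/r!$ paths with $r$ visits of total length $j$. Each has weight at most $(C/n)^{2r}$ in absolute value. Their sum over $r\ge2$ is $O(j/n^2)$. ∎

For an integer $L\ge1$, let $Q_L(\omega)=\sum_{|j|<L}(1-|j|/L)e^{ij\omega}$ be the Fejér kernel. It satisfies $0\le Q_L\le\min\{L,\pi^2/(L\omega^2)\}$ on $[-\pi,\pi]$.

**Lemma 2.** If $h\in\mathcal P_{m,d}$, then some $p\in\mathcal P_{\lceil m/L\rceil,d}$ has $p(0)=\langle Q_Lh\rangle$.

*Proof.* Regard $h$ as a function of $\omega$, and define

$$p(e^{iL\omega})=\frac1L\sum_{r=0}^{L-1}(Q_Lh)(\omega+2\pi r/L).$$

This keeps the frequencies of $Q_Lh$ that are multiples of $L$. All its frequencies lie between $1-L$ and $m+L-1$, which gives the degree and constant term. The weights $L^{-1}Q_L(\omega+2\pi r/L)$ are nonnegative and sum to one, so $|p|\le1$. At $\omega=0$, the term with $r=0$ vanishes to order $d$. The other terms vanish to order two, because $Q_L$ has double zeros at $2\pi r/L$. ∎

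### A.4. Proof of Theorems 3 and 4

Write $\kappa=\kappa_d$, and associate with $a$ the vector polynomial $F$ with components

$$F_k(z)=\sqrt{v_k}\sum_ta_{kt}z^{P-t}.$$

Admissibility says that $F$ is real, has degree below $P$, and vanishes to order $d$ at 1, and that

$$F_k\equiv C_k\pmod{z^{A_k}},\qquad C_k(z)=\sqrt{v_k}\sum_{j<A_k}c_{k,P-j}z^j.$$

By (6), $V^*/s^2=\min\|F\|_\infty^2$, where $\|F\|_\infty$ is the maximum of the Euclidean norm $|F|$ on the circle.

Identify $f\in\mathbb R^A$ with a polynomial of degree below $A$. Then $\sqrt{v_k}\,T_kf$ lists the first $A_k$ coefficients of $F_kf$. Throughout, $L=\lceil A\epsilon^{-2/3}\rceil$, so both $(A/L)^2$ and $AL/P^2$ are $O(\epsilon^{4/3})$.

*Lower bound.* Take an admissible $F$ and divide it by $S=\|F\|_\infty$, so that now $|F|\le1$. Let $f$ be a unit vector, and let $g_k$ be the part of $F_kf$ of degree below $A_k$. Then

$$\langle|g|^2\rangle=S^{-2}\sum_kv_k|T_kf|^2,\qquad|g(1)|^2=S^{-2}\sum_kv_k\,f'T_k'JT_kf.$$

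Since $\langle|g|^2\rangle\le\langle|Ff|^2\rangle\le1$, we obtain $S^2\ge\Lambda(0)$.

To refine this, define

$$\Psi=|f|^2+|g|^2-2\,\mathrm{Re}\sum_k\bar g_kF_kf.$$

Then $\Psi\ge(|f|-|g|)^2\ge0$ and $\langle\Psi\rangle=1-\langle|g|^2\rangle$. Therefore

$$\langle Q_L\Psi\rangle\le L\big(1-\langle|g|^2\rangle\big). \tag{A.4}$$

Put $x=f(1)$ and $b=g(1)$, and suppose that $b\ne0$. The scalar polynomial $h=b'F/|b|$ lies in $\mathcal P_{P-1,d}$. Replacing $f$ and $g$ in $\Psi$ by their values at 1 gives $\Psi_1=x^2+|b|^2-2x|b|\,\mathrm{Re}\,h$. Take $p$ from Lemma 2 and apply Lemma 1(b) with $n=\lfloor P/L\rfloor+1$. This yields

$$\langle Q_L\Psi_1\rangle=x^2+|b|^2-2x|b|p(0)\ge|b|^2\big(1-p(0)^2\big)\ge|b|^2\Big(\frac{\kappa L}{P}-\frac{CL^2}{P^2}\Big). \tag{A.5}$$

By the Cauchy-Schwarz inequality, $|f|$ and $|g|$ are at most $\sqrt A$. Likewise, $f$ and $g$ differ from their values at 1 by at most $A^{3/2}|\omega|$. Hence $|\Psi-\Psi_1|\le CA\min(1,A|\omega|)$. The bound on $Q_L$ then gives

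$$\langle Q_L|\Psi-\Psi_1|\rangle\le C(A^2/L)\log(eL/A). \tag{A.6}$$

Combine (A.4) to (A.6), divide by $L$, and use $|b|^2\le A$. We find that

$$\langle|g|^2\rangle+\frac\kappa P|b|^2\le1+C\epsilon^{4/3}\log(1/\epsilon).$$

This also holds when $b=0$. Replacing $\kappa/P$ by $\kappa/B_k$ in the $k$th component changes the left side by $O(\epsilon^2)$. Maximizing over $f$ gives $\Lambda(\kappa)\le S^2[1+C\epsilon^{4/3}\log(1/\epsilon)]$.

*Upper bound.* We use the vector form of Nehari's theorem (Nehari, 1957; Page, 1970), in the following version. Let $E_k$ be real polynomials of degree below $A_k$. Let $\mathcal T(E)$ be the matrix that sends $f\in\mathbb R^A$ to the first $A_k$ coefficients of $E_kf$, stacked over $k$. Then there is a bounded analytic vector function $G$ on the disc such that

$$G_k\equiv E_k\pmod{z^{A_k}},\qquad\|G\|_\infty=\|\mathcal T(E)\|.$$

This is the theorem applied to the Hankel operator with symbol $(z^{-A_k}E_k)_k$. Averaging $G(z)$ with $\overline{G(\bar z)}$ makes its coefficients real.

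For small $\epsilon_0$, we have $4A\le L\le P/2$. Take $p$ from Lemma 1(c) with $n=P-L$. Let $N_k$ be the $A_k\times A_k$ lower triangular matrix with $1/2$ on the diagonal and ones below it, so that $N_k+N_k'=J$ and $\|N_k\|\le A$. In operator norm, the lower triangular Toeplitz matrix of $p$ equals $I-(\kappa/n)N_k+O(\epsilon^2)$. Its inverse $U_k$ therefore satisfies

$$U_k'U_k=I+\frac\kappa nJ+O(\epsilon^2)=I+\frac{\kappa}{B_k}J+O(\epsilon^{4/3}).$$

Let $E_k$ be the part of $C_k/p$ of degree below $A_k$. The blocks of $\mathcal T(E)$ are $\sqrt{v_k}\,U_kT_k$, so

$$\|\mathcal T(E)\|^2\le\Lambda(\kappa)(1+C\epsilon^{4/3}). \tag{A.7}$$

It remains to control the degree. Let $\varpi$ be the Parzen window, the normalized fourfold convolution of the indicator of $[-1/4,1/4]$. It is positive definite, vanishes for $|u|\ge1$, and equals $1-6u^2+6u^3$ on $[0,1/2]$. Define $\tilde E_k$ by dividing the $j$th coefficient of $E_k$ by $\varpi(j/L)$.

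Multiplying each $j$th coefficient by $j$ acts on the stacked matrices as $\mathcal T\mapsto D_1\mathcal T-\mathcal TD_2$. Here, $D_1$ and $D_2$ are diagonal and record the row index within each block and the column index. After centering these indices, we see that this map has norm at most $A$. Multiplication by $1-\varpi(j/L)$ thus has norm at most $9(A/L)^2<1$. A Neumann series gives

$$\|\mathcal T(\tilde E)\|\le\big(1-9A^2/L^2\big)^{-1}\|\mathcal T(E)\|. \tag{A.8}$$

Apply Nehari's theorem to $\tilde E$, and multiply the $j$th Taylor coefficient of the resulting $G$ by $\varpi(j/L)$. This is convolution with a nonnegative kernel of mean one, so it does not increase the supremum norm. It produces a vector polynomial $G^\circ$ of degree below $L$, with $G_k^\circ\equiv C_k/p\pmod{z^{A_k}}$.

The product $F=pG^\circ$ has degree below $P$, vanishes to order $d$ at 1, and satisfies $F_k\equiv C_k\pmod{z^{A_k}}$. It is therefore admissible. By (A.7) and (A.8), $\|F\|_\infty^2\le\Lambda(\kappa)(1+C\epsilon^{4/3})$. ∎

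### A.5. Proof of the Corollary to Theorem 3

For (a), $AT_1$ is the lower triangular matrix of ones. With $y=AT_1f$ and $y_0=0$,

$$\Lambda(\kappa)=\frac{v_1}{A^2}\max_y\frac{\sum_iy_i^2+(\kappa/B_1)(\sum_iy_i)^2}{\sum_{i=1}^A(y_i-y_{i-1})^2}.$$

The form in the denominator has eigenvectors $y_i=\sin(2(2r-1)ix)$ and eigenvalues $4\sin^2((2r-1)x)$, for $r=1,\dots,A$. For $r=1$, we have $\sum y_i=\frac12\cot x$ and $\sum y_i^2=(2A+1)/4$. At $\kappa=0$, the second largest eigenvalue in (7), if there is one, is at most a quarter of the largest. The $\kappa$ term has relative norm $O(\epsilon)$. First-order perturbation therefore gives (9), with an added error of $O(\epsilon^2)$. The same argument applies with $\kappa_2$.

For (b), the assumptions give $c_{kt}=w_{kt}$. For each group with $A_k\ge l$, the polynomial $z^{l-A_k}F_k$ has degree at most $B_k+l-1$ and equals $\sqrt{v_k}\,w_k$ modulo $z^l$.

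For the upper bound, choose this polynomial to be $\sqrt{v_k}\,w_k\,p(z^l)/p(0)$, where $p$ is extremal in Lemma 1(a) with $n=\lfloor(B_k+l-1)/l\rfloor$. Set $F_k=0$ for the other groups.

For the lower bound, project the vector of these polynomials onto the unit vector proportional to $(\sqrt{v_k}\,w_k)_k$, and divide by $\|F\|_\infty$. The result is a polynomial $h\in\mathcal P_{B_K+l-1,1}$ whose coefficients of $z,\dots,z^{l-1}$ vanish. Thus

$$\langle Q_lh\rangle=h(0)=\Big(\sum_kv_kw_k^2\Big)^{1/2}\Big/\|F\|_\infty.$$

Lemma 2 with $L=l$, followed by Lemma 1(a), gives the left side of (10). ∎
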